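\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm Definition}
\newtheorem{remark}[theorem]{\rm Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Bulk}{\mathrm{Bulk}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\AII}{\mathrm{AII}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ran}{Ran}
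\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bulk-edge correspondence and the Fredholm index]
{Bulk-edge correspondence and the Fredholm index of a Bloch frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frame of the Bloch bundle defines a Fredholm operator on the occupied states of the edge Hamiltonian. We obtain the bulk-edge correspondence in dimension two, for both type A and type $\AII$, by following the index of this operator as the momentum along the edge varies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:1}
The bulk-edge correspondence says that a topological invariant of an infinite insulator counts the states which appear in its spectral gap when an edge is cut.
In this paper, we give a short proof of this statement for periodic two-dimensional systems of type A and type $\AII$, with the hypotheses and the definitions of S.~Hayashi \cite[Theorems 4.7 and 7.4]{Ha17}.

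For the quantum Hall effect (type A), the bulk invariant is the Chern number of the Bloch bundle, which goes back to D.~J. Thouless, M.~Kohmoto, M.~P. Nightingale and M.~den Nijs \cite{TKNN82}.
Y.~Hatsugai identified it with a signed count of edge states \cite{Hat93}.
For systems with odd time-reversal symmetry (type $\AII$), C.~L. Kane and E.~J. Mele found a $\Z_2$-valued invariant \cite{KM05}.

Several proofs use operator algebras.
J.~Kellendonk, T.~Richter and H.~Schulz-Baldes combined the $K$-theory of the Toeplitz extension with cyclic cohomology \cite{KRS02}, and systems with symmetries were treated by $KK$-theory \cite{BKR17} and by coarse geometry \cite{Ku17}.
Other proofs compare two quantities defined in position space, through trace estimates, flux insertion or homotopies of Fredholm operators \cite{EG02,DS16,FSSWY20,DSZ26}.
These methods allow disorder, which we do not consider.
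To recover the periodic statement from them, one must also identify their invariants with those of the Bloch bundle and with the spectral flow.

G.~M. Graf and M.~Porta compared both indices with an invariant of a bundle of decaying solutions at complex energies \cite{GP13}; see also \cite{ASV13}.
Hayashi extended this bundle to hoppings of infinite range, and made the two comparisons by cobordism invariance and by localization of a $K$-class \cite{Ha17}.
For type A, J.~Hou and H.~Zhang have recently replaced these tools by matrix pencils and the Poincar\'e--Hopf theorem, followed by perturbation and approximation arguments \cite{HZ26}.
M.~Braverman and A.~R. Haj Saeedi Sadegh derived the correspondence from index theorems for Callias-type operators \cite{Br19,BH24}.
Z.~Zhou and L.-L. Wan derived the type A case from a trace formula, for hoppings of finite range and transversal crossings \cite{ZW24}.

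Our proof is based on one integer.
Fix the momentum along the edge, and choose a frame $\Phi$ of the Bloch bundle over the remaining circle.
The adjoint of the Toeplitz operator with symbol $\Phi$ becomes Fredholm when it is restricted to the occupied states of the edge Hamiltonian.
Its index $q$ has three properties.
\begin{enumerate}
\item[(a)] A change of frame adds its winding number to $q$.
\item[(b)] Along a continuous family of frames, $q$ decreases by the spectral flow.
\item[(c)] If the Hamiltonian and the frame are time-reversal symmetric, $q$ is even.
\end{enumerate}
Going once around the circle of momenta, (a) and (b) give the type A theorem.
Going half way around and using (c), we get the type $\AII$ theorem.
Each property is proved in a few lines, and the only index that we have to compute is that of the shift.
We need no decaying solutions, complex energies, derivatives or traces, and no reduction to finite range or to generic crossings.
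$K$-theory enters only because \cite{Ha17} defines the bulk indices as push-forwards, which we rewrite as the usual winding numbers in Propositions~\ref{prop:bulk} and~\ref{prop:bulk2}.

The ingredients are known.
The integer $q$ is a variant of the index of a pair of projections \cite{ASS94}.
Property (b) is an instance of the computation of spectral flow from a continuous family of comparison projections, as in the theory of spectral sections \cite{MP97,DZ98}.
The physical picture, in which occupied states are counted against Wannier functions, is that of Thouless' pump \cite{Th83}, the surface charge theorem of D.~Vanderbilt and R.~D. King-Smith \cite{VK93}, and the $\Z_2$ pump of L.~Fu and Kane \cite{FK06}.
The closest argument known to us is due to L.~Fidkowski, T.~S. Jackson and I.~Klich \cite{FJK11}, who also relate edge states of both types to a clutching function.
They cut the torus in the other direction, flatten the Hamiltonian, and deform its edge spectrum into the spectrum of an unbounded projected position operator.
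Our contribution is the observation that $q$ turns the counting picture directly into a proof for the given Hamiltonian, assuming only continuity.

\section{Preliminaries}
\label{sec:2}
This section fixes notation and recalls some elementary facts.
We write $A \sim A'$ if $A - A'$ is a compact operator.
An operator is Fredholm if and only if it is invertible modulo compact operators.
The Fredholm index is locally constant in the norm topology, unchanged by compact perturbations, and additive under composition.

\subsection{Frames and winding numbers}
\label{sec:2.1}
Let $\SSS^1 \subset \C$ be the unit circle, with coordinate $\eta$ and the counter-clockwise orientation.
For a continuous map $g \colon \SSS^1 \to \U(r)$, let $\deg g$ be the winding number of $\det g$ (zero if $r=0$).
Since $\mathbf{SU}(r)$ is connected and simply connected, $g$ is homotopic to $\diag(\eta^{\deg g}, 1, \ldots, 1)$.

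A {\em frame} of a Hermitian vector bundle $E$ of rank $r$ is a continuous family of unitary maps $\Phi(x) \colon \C^r \to E_x$.
Frames exist over $\SSS^1$ because $\U(r)$ is connected.
A bundle over $\SSS^1 \times [a,b]$ is isomorphic to a pull-back from $\SSS^1$, so any frame over $\SSS^1 \times \{a\}$ extends to the cylinder.
We write such an extension as $\{\Phi_t\}_{t \in [a,b]}$.

\subsection{Toeplitz operators}
Let $V$ and $V'$ be finite-dimensional Hermitian spaces, and let $a \colon \SSS^1 \to \Hom(V,V')$ be continuous, with Fourier coefficients $a_j$.
The Toeplitz operator
\[
T_a \colon l^2(\Z_{\geq 0};V) \to l^2(\Z_{\geq 0};V'), \qquad (T_a\varphi)_n = \sum_{m \geq 0} a_{n-m}\varphi_m,
\]
is a compression of the multiplication by $a$.
Hence $\|T_a\| \leq \|a\|_\infty$ and $T_a^* = T_{a^*}$.
The following facts are classical.

\begin{lemma}\label{lem:toeplitz}
For continuous symbols, the following hold.
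\begin{enumerate}
\item $T_aT_b \sim T_{ab}$.
\item If $h = h^*$ and $B = B^* \sim T_h$, then $f(B) \sim T_{f(h)}$ for all continuous $f \colon \R \to \R$.
\item $\Index T_g^* = \deg g$ for $g \colon \SSS^1 \to \U(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For trigonometric polynomials, $T_aT_b - T_{ab}$ has finite rank, and (1) follows by uniform approximation.
By (1), statement (2) holds for polynomials $f$, and so it holds in general by the Weierstrass theorem.
In (3), a homotopy reduces us to the scalar symbol $\eta^d$, for which $T_g$ is a power of the shift or of its adjoint.
\end{proof}

\subsection{Spectral flow}
Let $\chi_I$ denote the characteristic function of an interval $I$.

\begin{definition}[Phillips \cite{Ph96}]\label{def:sf}
Let $\{B_t\}_{t\in[a,b]}$ be a norm-continuous path of bounded self-adjoint Fredholm operators.
There are $a = t_0 < \cdots < t_n = b$ and $c_1, \ldots, c_n > 0$ such that $\chi_{[-c_i,c_i]}(B_t)$ has finite rank and is norm-continuous for $t \in [t_{i-1},t_i]$.
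The {\em spectral flow} is
\[
\spf \{B_t\}_{t \in [a,b]} := \sum_{i=1}^n \bigl( \rank \chi_{[0,c_i]}(B_{t_i}) - \rank \chi_{[0,c_i]}(B_{t_{i-1}}) \bigr).
\]
It does not depend on the choice of $t_i$ and $c_i$.
\end{definition}

\section{Setup}
\label{sec:3}
We work in the setting of \cite[Sect.~3]{Ha17}.
Let $\T = \R/2\pi\Z$, identified with the unit circle by $t \mapsto e^{it}$, and let $X = \SSS^1 \times \T$ with the product orientation.
Fix a finite-dimensional Hermitian space $V$ and continuous maps $A_j \colon \T \to \End(V)$, $j \in \Z$, with $\sum_j \|A_j\|_\infty < \infty$.

\begin{definition}[Bulk Hamiltonian]
The {\em bulk Hamiltonian} at $t \in \T$ is the operator on $l^2(\Z;V)$ given by $(H(t)\varphi)_n = \sum_j A_j(t)\varphi_{n-j}$.
\end{definition}

\begin{assumption}[Spectral gap condition]
Every $H(t)$ is self-adjoint, and a fixed real number $\mu$ lies in the resolvent set of every $H(t)$.
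\end{assumption}

The Fourier transform turns $H(t) - \mu$ into the multiplication by
\[
h_t(\eta) := \sum_{j \in \Z} A_j(t)\eta^j - \mu .
\]
Thus $h_t(\eta)$ is an invertible Hermitian matrix, continuous in $(\eta,t) \in X$.

\section{Bulk index, edge index and the main theorem}
\label{sec:4}
We recall the two indices of \cite[Sect.~4]{Ha17}.

\begin{definition}[Bloch bundle]
The {\em Bloch bundle} $E_\B \subset X \times V$ is the bundle whose fiber at $(\eta,t)$ is the sum of the negative eigenspaces of $h_t(\eta)$.
\end{definition}

The product spin$^c$ structure on $X$ has trivial determinant line bundle, and $\ind_X \colon K^0(X) \to \Z$ is its push-forward map.
Any embedding in an even-dimensional Euclidean space may be used to compute it.
We place each circle in $\R^3$, with the oriented tubular neighborhood
\[
\iota \colon \SSS^1 \times \C \hookrightarrow \C \times \R = \R^3, \qquad \iota(\zeta, x+iy) = (e^x\zeta, -y).
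\]
Then $\ind_X$ is the composite
\begin{equation}\label{eq:push}
K^0(X) \overset{\cong}{\longrightarrow} K^0_\cpt(X \times \C^2) \longrightarrow K^0_\cpt(\R^3 \times \R^3) \cong \Z .
\end{equation}
The middle map is the extension by zero along $\iota \times \iota$.
The two isomorphisms are Bott periodicity, normalized by the Bott class $[\underline{\C},\underline{\C};z] \in K^0_\cpt(\C)$.
Over a compact space, a triple $[E,F;f]$ stands for $[E]-[F]$.

\begin{definition}[Bulk index]
$\I_\Bulk := -\ind_X [E_\B]$.
\end{definition}

\begin{definition}[Edge Hamiltonian and edge index]
The {\em edge Hamiltonian} $H^\#(t)$ is the compression of $H(t)$ to $l^2(\Z_{\geq 0};V)$, so that $H^\#(t) - \mu = T_{h_t}$.
The {\em edge index} is
\[
\I_\Edge := -\spf\{H^\#(t) - \mu\}_{t \in [-\pi,\pi]} .
\]
\end{definition}

\begin{theorem}[Bulk-edge correspondence for type A]\label{thm:A}
$\I_\Bulk = \I_\Edge$.
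\end{theorem}

\section{An integer counting occupied states}
\label{sec:5}
In this section, we define $q$ and prove properties (a) and (b).
For a self-adjoint operator $B$, put $W(B) := \Ran \chi_{(-\infty,0)}(B)$.
Consider the following data:
\begin{itemize}
\item a continuous map $h \colon \SSS^1 \to \End(V)$ with invertible Hermitian values;
\item a self-adjoint operator $B \sim T_h$;
\item a frame $\Phi$ of the bundle of negative eigenspaces of $h$.
\end{itemize}
We regard $\Phi(\eta)$ as a map $\C^r \to V$, so that $\Phi^*\Phi = 1$ and $\Phi\Phi^* = \chi_{(-\infty,0)}(h)$.

\begin{lemma}\label{lem:fredholm}
The restriction $T_\Phi^* \colon W(B) \to l^2(\Z_{\geq 0};\C^r)$ is Fredholm.
\end{lemma}
\begin{proof}
The operator $T_{h^{-1}}$ inverts $B$ modulo compact operators, so $B$ is self-adjoint and Fredholm.
Hence some interval $(-\varepsilon,0)$ is disjoint from the spectra of $B$ and of all $h(\eta)$.
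On these spectra $\chi_{(-\infty,0)}$ agrees with one continuous function on $\R$.
By Lemma~\ref{lem:toeplitz}, the projection $F = \chi_{(-\infty,0)}(B)$ therefore satisfies
\[
F \sim T_{\Phi\Phi^*} \sim T_\Phi T_\Phi^*, \qquad \text{while} \qquad T_\Phi^*T_\Phi \sim 1 .
\]
It follows that $T_\Phi^*FT_\Phi \sim 1$ and $FT_\Phi T_\Phi^*F \sim F$.
So $FT_\Phi$ inverts the restriction modulo compact operators.
\end{proof}

\begin{definition}
$q(B,\Phi) := \Index\bigl(T_\Phi^* \colon W(B) \to l^2(\Z_{\geq 0};\C^r)\bigr)$.
\end{definition}

\begin{remark}
The columns of $T_\Phi$ are the Wannier functions of $\Phi$ attached to the sites $n \geq 0$, cut off at the edge.
Informally, $q$ is the number of occupied states of the half-line minus the number of these Wannier functions.
\end{remark}

\begin{proposition}\label{prop:q}
The integer $q$ has the following properties.
\begin{enumerate}
\item[(a)] $q(B,\Phi g) = q(B,\Phi) + \deg g$ for every continuous $g \colon \SSS^1 \to \U(r)$.
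\item[(b)] If the data $(h_t,B_t,\Phi_t)$ depend norm-continuously on $t \in [a,b]$, then
\[
q(B_b,\Phi_b) - q(B_a,\Phi_a) = -\spf\{B_t\}_{t \in [a,b]} .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lem:toeplitz}, $T_{\Phi g}^* \sim T_g^*T_\Phi^*$ and $\Index T_g^* = \deg g$.

(b) Take $t_i$ and $c_i$ as in Definition~\ref{def:sf}.
For $t \in [t_{i-1},t_i]$, put $G_t = \chi_{(-\infty,c_i]}(B_t)$.
This projection is norm-continuous, since it is the negative spectral projection of the continuous invertible family $B_t - 2c_i\chi_{[-c_i,c_i]}(B_t)$.
Its range is the direct sum of $W(B_t)$ and the finite-dimensional space $\Ran\chi_{[0,c_i]}(B_t)$.
Hence $T_{\Phi_t}^*$ is Fredholm on $\Ran G_t$, and
\begin{equation}\label{eq:local}
\Index\bigl(T_{\Phi_t}^*|_{\Ran G_t}\bigr) = q(B_t,\Phi_t) + \rank\chi_{[0,c_i]}(B_t).
\end{equation}
For $t$ close to a given $s$, we have $\|G_t - G_s\| < 1$, and $G_t$ maps $\Ran G_s$ isomorphically onto $\Ran G_t$.
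The left side of \eqref{eq:local} is then the index of the continuous family $T_{\Phi_t}^*G_t$ on the fixed space $\Ran G_s$.
Thus \eqref{eq:local} is constant on $[t_{i-1},t_i]$.
Equating its values at the two endpoints and summing over $i$, we obtain (b).
\end{proof}

\section{Proof of the bulk-edge correspondence}
\label{sec:6}
We show that both indices equal the winding number of a clutching function.
Let $E$ be a Hermitian bundle over $X$.
Cut $X$ along $t = \pm\pi$ and choose a frame $\{\Phi_t\}_{t\in[-\pi,\pi]}$ over the resulting cylinder.
Then $\Phi_\pi = \Phi_{-\pi}g$ for a loop $g$ in $\U(r)$, and we put
\[
w(E) := \deg g .
\]
Any other frame has the form $\Phi_tu_t$ with $\deg u_t$ constant in $t$, so $w(E)$ is well defined.
It is additive under direct sums.

\subsection{Bulk index and winding number}
This subsection is the standard clutching description of the Chern number.
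We include it to match the definition of $\I_\Bulk$, together with its sign.

\begin{proposition}\label{prop:bulk}
$\ind_X[E] = -w(E)$ for every $E$. In particular, $\I_\Bulk = w(E_\B)$.
\end{proposition}

Let $U = \{(e^{i\theta},t) : |\theta|,|t| < \pi/2\} \subset X$, with the oriented coordinate $z = \theta + it$.

\begin{lemma}\label{lem:push}
The map $\ind_X$ vanishes on product bundles.
The composite $K^0_\cpt(U) \to K^0(X) \to \Z$ is an isomorphism, and it sends the Bott class to $1$.
\end{lemma}
\begin{proof}
Carry out \eqref{eq:push} one circle at a time.
After the first step, a product bundle has become a class on $\R^3 \times \T$ which is pulled back from $K^0_\cpt(\R^3) = 0$.
For the second claim, $\iota \times \iota$ identifies $U \times \C^2$ with the product of two copies of the half-space $\{\mathrm{Re}\,\zeta > 0\} \times \R$, preserving orientations.
The extension by zero from this set to $\R^6$ is an isomorphism which preserves the Bott generator.
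\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
If $w(E) = 0$, there is a homotopy of loops $u_t$ from $u_{-\pi} = 1$ to $u_\pi = g^{-1}$.
Then $\Phi_tu_t$ is a frame over $X$, so $E$ is trivial and $\ind_X[E] = 0$.

The Bott class of $U$ extends to $[L] - [\underline{\C}]$, where $L$ is a line bundle with a homomorphism $f \colon L \to \underline{\C}$ which is given by $z$ over $U$ and is invertible elsewhere.
By Lemma~\ref{lem:push}, $\ind_X[L] = 1$.
If $\Phi$ is a frame of $L$ over the cylinder, the function $f\Phi$ has exactly one zero, of local degree $1$.
The oriented boundary of the cylinder is $\SSS^1 \times \{-\pi\} - \SSS^1 \times \{\pi\}$.
So the winding number of $f\Phi_{-\pi}$ exceeds that of $f\Phi_\pi$ by one, that is, $w(L) = -1$.

If $d = w(E) \geq 0$, then $w(E \oplus L^{\oplus d}) = 0$, and the first paragraph gives $\ind_X[E] = -d$.
If $d < 0$, the conjugate bundle has $w(\overline{E}) = -d > 0$ and $w(E \oplus \overline{E}) = 0$.
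Hence $\ind_X[E] = -\ind_X[\overline{E}] = -d$.
\end{proof}

\begin{remark}
The normalization of $\ind_X$ in Lemma~\ref{lem:push} is the one used in \cite[Sects.~2.1 and 6.2]{Ha17}.
If $c_1$ of a line bundle counts the zeros of a section, then $w(E) = \langle c_1(E),[X]\rangle$.
With this convention our sign agrees with \cite[Theorem~1.1]{HZ26}, where the torus has the opposite orientation.
The sign in \cite[Remark~4.3]{Ha17} corresponds to giving $L$ the Chern number $+1$.
Theorem~\ref{thm:A} does not depend on this choice.
\end{remark}

\subsection{Winding number and edge index}

\begin{proposition}\label{prop:edge}
$w(E_\B) = \I_\Edge$.
\end{proposition}
\begin{proof}
Put $B_t = H^\#(t) - \mu$, and take $\Phi_t$ and $g$ as above for $E = E_\B$.
Since $B_\pi = B_{-\pi}$, parts (b) and (a) of Proposition~\ref{prop:q} give
\[
\I_\Edge = q(B_{-\pi},\Phi_{-\pi}g) - q(B_{-\pi},\Phi_{-\pi}) = \deg g . \qedhere
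\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:bulk} and~\ref{prop:edge} give $\I_\Bulk = w(E_\B) = \I_\Edge$.
\end{proof}

\section{Type $\AII$: systems with odd time-reversal symmetry}
\label{sec:7}
We now apply Proposition~\ref{prop:q} to one half of the torus.

\subsection{Setup, bulk index and edge index}
We keep the assumptions of Sect.~\ref{sec:3}.
Let $\Theta$ be an anti-unitary map on $V$ with $\Theta^2 = -1$, acting on sequences site by site, and assume that $H(-t) = \Theta H(t)\Theta^{-1}$.
Equivalently,
\[
h_{-t}(\bar\eta) = \Theta h_t(\eta)\Theta^{-1}.
\]
A {\em Quaternionic bundle} over $X$ is a complex bundle with a continuous anti-linear lift $\Theta$ of the involution $(\eta,t) \mapsto (\bar\eta,-t)$ such that $\Theta^2 = -1$.
The Grothendieck group of such bundles is $KSp^0(X)$.
The Bloch bundle is an example.
So is the {\em product bundle} $X \times \C^r$ for even $r$, with the structure given by
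\[
J(x_1,x_2,\ldots,x_{r-1},x_r) = (-\bar x_2,\bar x_1,\ldots,-\bar x_r,\bar x_{r-1}).
\]

Let $\R^{k,l}$ be $\R^{k+l}$ with the involution which changes the sign of $k$ coordinates.
By \cite{At66,Du69}, there are natural periodicity isomorphisms $KSp^0_\cpt(Y) \cong KSp^0_\cpt(Y \times \R^{1,1})$, and $KSp^0_\cpt(\R^{k,l}) \cong KO^{k-l-4}(\mathrm{pt})$.
In particular,
\[
KSp^0_\cpt(\R^{2,1}) = 0, \qquad KSp^0_\cpt(\R^{4,2}) \cong \Z_2 .
\]
The map $\iota$ is equivariant for the complex conjugation on $\SSS^1 \times \C$ and the involution $(\zeta,y) \mapsto (\bar\zeta,-y)$ on $\C \times \R = \R^{2,1}$.
The push-forward map $\ind_X^\AII$ of \cite[Sect.~7.1]{Ha17} is the resulting analogue of \eqref{eq:push},
\[
KSp^0(X) \overset{\cong}{\longrightarrow} KSp^0_\cpt(X \times \R^{2,2}) \longrightarrow KSp^0_\cpt(\R^{2,1} \times \R^{2,1}) \cong \Z_2 .
\]

\begin{definition}[Bulk index and edge index]
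We put
\[
\I_\Bulk^\AII := \ind_X^\AII[E_\B], \qquad
\I_\Edge^\AII := \spf\{H^\#(t) - \mu\}_{t \in [0,\pi]} \bmod 2 .
\]
The second expression is the $\Z_2$-valued spectral flow of \cite[Sect.~2.2]{Ha17}.
\end{definition}

\begin{theorem}[Bulk-edge correspondence for type $\AII$]\label{thm:AII}
$\I_\Bulk^\AII = \I_\Edge^\AII$.
\end{theorem}

\subsection{Proof of the bulk-edge correspondence}
The additional input is Kramers degeneracy, in the following form.

\begin{lemma}\label{lem:kramers}
A Fredholm operator which intertwines two anti-linear maps of square $-1$ has even index.
\end{lemma}
\begin{proof}
Its kernel and cokernel are vector spaces over the quaternions.
\end{proof}

Let $E$ be a Quaternionic bundle over $X$, with a metric for which $\Theta$ is anti-unitary.
Call a frame $\Phi$ over one of the circles $t = 0$ and $t = \pi$ {\em symmetric} if
\begin{equation}\label{eq:sym}
\Phi(\bar\eta) = \Theta\Phi(\eta)J^{-1}.
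\end{equation}
Such frames exist.
Indeed, choose orthonormal bases of the form $v_1,\Theta v_1,v_2,\Theta v_2,\ldots$ at $\eta = \pm1$, join them over the upper half circle, and use \eqref{eq:sym} on the lower half.

Choose a frame $\{\Phi_t\}_{t\in[0,\pi]}$ with $\Phi_0$ symmetric, and a symmetric frame $\Psi$ at $t = \pi$.
Write $\Phi_\pi = \Psi g$ and put
\[
w_2(E) := \deg g \bmod 2 .
\]
Two symmetric frames differ by a loop $u$ with $u(\bar\eta) = Ju(\eta)J^{-1}$.
The Fourier coefficients of $u$ commute with $J$, so $\deg u = \Index T_u^*$ is even by Lemma~\ref{lem:kramers}.
Hence $w_2(E)$ is well defined, and it is additive under direct sums.
This is the familiar description of the Kane--Mele invariant as an obstruction to symmetric frames \cite{FK06,FMP16}, and it is known to classify Quaternionic bundles of a given rank over $X$ (see also \cite{DG15}).
We prove the part that we need.

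\begin{proposition}\label{prop:bulk2}
$\ind_X^\AII[E] = w_2(E)$ for every $E$. In particular, $\I_\Bulk^\AII = w_2(E_\B)$.
\end{proposition}
\begin{proof}
All sets and maps in the proof of Lemma~\ref{lem:push} respect the involutions, the coordinate $\mathrm{Re}\,\zeta$ is invariant, and $KSp^0_\cpt(\R^{2,1}) = 0$.
That proof therefore shows that $\ind_X^\AII$ vanishes on product bundles and is surjective.

Suppose that $w_2(E) = 0$, say $\deg g = 2k$.
Replacing $\Psi$ by the symmetric frame $\Psi\diag(\eta^k,\eta^k,1,\ldots,1)$, we may assume $\deg g = 0$.
Take a homotopy of loops $u_t$ from $u_0 = 1$ to $u_\pi = g^{-1}$.
The frame $\Phi'_t = \Phi_tu_t$ is symmetric at both ends, so the rule $\Phi'_{-t}(\bar\eta) = \Theta\Phi'_t(\eta)J^{-1}$ extends it to $X$.
Thus $E$ is isomorphic to a product bundle, and $\ind_X^\AII[E] = 0$.

By surjectivity, some bundle $E'$ has $\ind_X^\AII[E'] = 1$, and by the previous paragraph $w_2(E') = 1$.
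If $w_2(E) = 1$, then $w_2(E \oplus E') = 0$, and so $\ind_X^\AII[E] = 1$.
\end{proof}

\begin{proposition}\label{prop:edge2}
$w_2(E_\B) = \I_\Edge^\AII$.
\end{proposition}
\begin{proof}
Put $B_t = H^\#(t) - \mu$, and take $\Phi_t$, $\Psi$ and $g$ as above for $E = E_\B$.
The operators $B_0$ and $B_\pi$ commute with $\Theta$, so $\Theta$ preserves $W(B_0)$ and $W(B_\pi)$.
By \eqref{eq:sym}, every Fourier coefficient of a symmetric frame $\Phi$ intertwines $J$ with $\Theta$.
Hence $T_\Phi^*\Theta = JT_\Phi^*$.
By Lemma~\ref{lem:kramers}, both $q(B_0,\Phi_0)$ and $q(B_\pi,\Psi)$ are even, which is property (c).
Proposition~\ref{prop:q} now gives
\[
-\spf\{B_t\}_{t \in [0,\pi]} = q(B_\pi,\Psi) + \deg g - q(B_0,\Phi_0) \equiv \deg g \pmod 2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AII}]
Propositions~\ref{prop:bulk2} and~\ref{prop:edge2} give $\I_\Bulk^\AII = w_2(E_\B) = \I_\Edge^\AII$.
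\end{proof}

\begin{remark}
The summability of the $A_j$ was used only to make $h$ continuous, and Sect.~\ref{sec:5} requires only $B_t \sim T_{h_t}$.
The same proofs therefore cover every continuous invertible Hermitian symbol.
They also allow us to add to $H^\#(t)$ any norm-continuous loop of compact self-adjoint boundary terms.
In type $\AII$, the symbol must be time-reversal symmetric, and the boundary terms must commute with $\Theta$ at $t = 0$ and $t = \pi$.
\end{remark}

\end{document}
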